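\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cory}[prop]{Corollary}
\newtheorem{deff}{Definition}
\newtheorem*{quest}{Question}
\newtheorem*{conje}{Conjecture}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\SRM}{SRM}
\DeclareMathOperator{\Pat}{Pat}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dq}{\mathrm{d}_q}

\begin{document}
\title{Recursive Spectra of Locally Modular Strongly Minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Medvedev conjectured that a strongly minimal theory in a finite signature which satisfies the Zilber Trichotomy has recursive spectrum $\emptyset$, $\{0\}$ or $\omega+1$. They left open finite covers of groups and of fields. We settle the first case, so the conjecture holds for every locally modular theory. On the way we show that locally modular strongly minimal theories become model complete once a model is named. We also prove the conjecture for covers of fields given by relations of rank one, and show that all three spectra occur in both classes. Other covers of fields remain open.
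\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and definitions}
This paper concerns the following question.

\begin{quest}
If one countable model of a theory has a recursive presentation, which of the others have one?
\end{quest}

A \emph{recursive presentation} of a structure is a copy on $\omega$ with recursive atomic diagram. Let $T$ be strongly minimal and not $\aleph_0$-categorical. By Baldwin and Lachlan \cite{BL}, its prime model $M_0$ has finite dimension, and it has exactly one countable model $M_i$ of each dimension $i\le\omega$ over $M_0$. The \emph{spectrum} $\SRM(T)$ is the set of $i$ for which $M_i$ has a recursive presentation. An $\aleph_0$-categorical theory has only one countable model, and we exclude such theories whenever we speak of spectra.

Goncharov \cite{Go} found the first spectrum other than $\emptyset$ and $\omega+1$. Herwig, Lempp and Ziegler \cite{HLZ} obtained $\{0\}$ from a disintegrated theory in a finite signature. Further spectra in finite signatures, such as $[0,n]$, $\{\omega\}$ and $[0,n]\cup\{\omega\}$, were produced by Andrews \cite{A1,A2} and by Andrews and Mermelstein \cite{AMe}. These come from Hrushovski constructions and so violate the Zilber Trichotomy: they are not disintegrated, not locally modular, and not \emph{fieldlike} in the sense of interpreting a pure algebraically closed field.

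\begin{conje}[Andrews and Medvedev \cite{AM}]
A strongly minimal theory in a finite signature which is disintegrated, locally modular or fieldlike has spectrum $\emptyset$, $\{0\}$ or $\omega+1$.
\end{conje}

Equivalently, if some non-prime model has a recursive presentation, then every countable model has one. Andrews and Medvedev proved this for disintegrated theories, for modular theories expanding a group, and for fieldlike theories expanding a field. In general a non-disintegrated locally modular theory is only a finite cover of a group, and a fieldlike theory only a finite cover of a field. To our knowledge neither case has been addressed since.

\subsection{Results, and what remains}
Our main result, Theorem \ref{main}, is that \textbf{the conjecture holds for all locally modular theories}. Nothing is assumed about the covering map. That map is automatically recursive, because every locally modular strongly minimal theory is model complete after naming a model (Theorem \ref{mc}). This extends the theorem of Goncharov, Harizanov, Laskowski, Lempp and McCoy \cite{GHLLM} on disintegrated theories.

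On the fieldlike side we prove less. Theorem \ref{fields} establishes the conjecture when the signature consists of the field operations, pulled back to the cover, and relations of Morley rank at most one. This includes the non-classical Zariski geometries of Hrushovski and Zilber \cite[Theorem C]{HZ}, presented in such a signature. Theorem \ref{examples} shows that all three spectra occur among these covers, and also among non-disintegrated locally modular theories.

We do not settle the conjecture for other fieldlike theories. Our examples are covers, so we also do not answer the question in \cite{AM} of whether a modular \emph{group} can have spectrum $\{0\}$.

\subsection{The group in a locally modular theory}
Let $T$ be strongly minimal and locally modular, with monster model $\U$, and fix a model $M_0$. Through Section \ref{pres}, formulae, types, automorphisms, independence and $\acl$ are \textbf{over $M_0$} unless we say otherwise. We write $\equiv$ for equality of types, and $\acl$ includes imaginaries. Every algebraically closed set is now a model, so types over it are stationary, and their nonforking extensions are finitely satisfiable in it.

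We use the following standard consequences of \cite{Hr,HP}; see \cite[Chapters 4 and 5]{Pi} and \cite{BB}. The parameters of the group can be taken in $M_0$ because $M_0\prec\U$.

\begin{fact}\label{group}
If $T$ is not disintegrated, there are a strongly minimal abelian group $G$ in $\U^{eq}$ and a finite-to-finite correspondence between $\U$ and $G$, both definable over $M_0$. Let $G_0=G(M_0)$ and let $\nu:G\to G/G_0$ be the quotient map.
\begin{itemize}
\item[(a)] Connected definable subgroups of $G^n$ are $M_0$-definable. Over a model $N\supseteq M_0$, each type in $G^n$ is the generic type of an $N$-definable coset of a connected group, its \emph{stabilizer}.
\item[(b)] $G/G_0$ is a left vector space over the division ring $D$ of quasiendomorphisms, and algebraic dependence in $G$ is linear dependence in $G/G_0$. Each $\alpha\in D$ is induced by a unique connected rank one group $H_\alpha\le G^2$, which we view as a finite-valued function.
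\item[(c)] For connected $K\le G^n$, let $K^\perp\subseteq D^n$ be the space of linear forms vanishing on $\nu(K)$. Then $K\mapsto K^\perp$ is an inclusion-reversing bijection onto the left subspaces of $D^n$, and $\RM(K)=n-\dim K^\perp$. If $(\alpha_j)\in K^\perp$ and $z\in K$, then $0\in\sum_jH_{\alpha_j}(z_j)$.
\end{itemize}
\end{fact}

Let $W$ be a countable vector space over a division subring $D_0\subseteq D$. For a tuple $\bar w$ from $W$, let $K_{\bar w}$ be the connected group such that $K_{\bar w}^\perp$ is spanned by the linear relations of $\bar w$. It projects onto the group of each subtuple, with finite fibres if the subtuple has the same span. By compactness, for each model $N\supseteq M_0$ there is a map $s:W\to G$ such that every $s(\bar w)$ is generic in $K_{\bar w}$ over $N$. We call $s$ a \emph{generic copy} of $W$ over $N$. It is additive and injective, and $\nu\circ s$ is $D_0$-linear. If $C$ is an $M_0$-definable coset of a connected group $K_C$ and $\bar c$ is from $G(N)$, genericity gives
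\begin{equation}\label{split}
\bar c+s(\bar w)\in C\iff \bar c\in C\text{ and }K_{\bar w}\subseteq K_C .
\end{equation}

\subsection{Outline and sources}
Section \ref{modcomp} proves model completeness. Section \ref{cubes} is the core of the paper: it shows when translating a finite configuration in $G$ preserves the structure lying above it. Section \ref{gen} deduces that $D$ is finitely generated and finds generators for $G_0$. Section \ref{pres} builds the recursive models, and Section \ref{fieldsec} treats fields and examples.

The overall plan, to present $D$, enumerate $G_0$ and then add a vector space, is that of \cite{AM}, which relies on the direct sum decomposition of \cite{BB}. That decomposition does not describe a cover, and Section \ref{cubes} supplies what is missing. The two steps of Lemma \ref{corner} adapt the corner completion argument for the cube groups of Host and Kra \cite{HK} and the Cauchy--Schwarz elimination of Gowers \cite{Gow}. Proposition \ref{recur} is analogous to the recurrence property of nilsystems studied in \cite{BeL}. Detecting algebraic points by comparison with a generic one goes back to \cite{HLZ} and \cite{AM}.

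We take signatures to be relational, treating constants as unary predicates, and write $[r]=\{1,\dots,r\}$. Naming finitely many elements of the prime model does not change the spectrum.

\section{Model completeness}\label{modcomp}

Fix models $N\subseteq N'$ of the elementary diagram of $M_0$. We want to show that $N\prec N'$.

\begin{deff}
A formula is \emph{persistent} if each tuple satisfying it in $N$ satisfies it in $N'$. It is \emph{absolute} if its negation is persistent too. A formula $\psi(\bar x,y)$ is \emph{tight} if all its fibres $\psi(\bar a,\U)$ are finite, and $\psi(\bar a,N)=\psi(\bar a,N')$ for every $\bar a$ from $N$.
\end{deff}

Tight formulae are absolute, and the conjunction of a tight formula with an absolute one is tight. For a type $q(\bar t)$, let $\dq\chi(\bar x)$ be the formula saying that $\chi(\bar x,\bar t)$ holds when $\bar t\models q$ is independent from $\bar x$. By \emph{almost all} $\bar c$ we mean all $\bar c$ from $M_0$ satisfying some fixed formula of $q$.

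\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If $\psi(x,y)$ is persistent of rank at most $1$, then $\psi\wedge\neg\exists^\infty y\,\psi$ is tight.
\item[(b)] In $N$ and in $N'$, $\dq\chi(\bar a)$ holds if and only if $\chi(\bar a,\bar c)$ holds for almost all $\bar c$. So $\dq\chi$ is absolute if every $\chi(\bar x,\bar c)$ with $\bar c$ from $M_0$ is. In particular, $\exists^\infty$ preserves absoluteness.
\end{itemize}
\end{lem}

\begin{proof}
(a) An element of $N\setminus M_0$ is generic in both models. Its fibre therefore has the same finite size in both, and persistence gives equality. A finite fibre over an element of $M_0$ lies in $M_0$.

(b) Let $\delta(\bar t)$ be the $\chi$-definition of $\tp(\bar a)$. On $M_0$ it agrees with $\chi(\bar a,\bar t)$. By symmetry of independence, $\dq\chi(\bar a)$ holds exactly when $\delta\in q$.
\end{proof}

Call $\tau(x,y,\bar t)$ a \emph{family} if $\tau(x,y,\bar c)$ is tight for every $\bar c$ from $M_0$. For a model $A$ with $M_0\subseteq A\prec\U$, write $a\to_Ab$ if $\tau(a,b,\bar t)$ holds for some family $\tau$ and some $\bar t$ from $A$. This relation is transitive. If $B\supseteq A$ is independent from $ab$ over $A$, then $a\to_Bb$ implies $a\to_Ab$, by finite satisfiability.

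\begin{lem}\label{tight}
Suppose that $\phi(\bar x,y)$ is persistent, that $(\bar a,b)$ realizes $\phi$ and has dimension $\RM(\phi)$, and that $b\in\acl(\bar a)$. Then $(\bar a,b)$ satisfies a tight formula.
\end{lem}

\begin{proof}
Reorder so that $a_1,\dots,a_m$ is a minimal subtuple over which $b$ is algebraic, and extend it to a basis $a_1,\dots,a_n$ of $\bar a$. Quantify the variables after $x_n$ existentially. By finite satisfiability we can replace $x_{m+1},\dots,x_n$ by elements of $M_0$ so as to get a persistent formula of rank $m$ true of $(a_1,\dots,a_m,b)$. We may therefore assume that $\bar a=(a_1,\dots,a_m)$ and $\RM(\phi)=m$. The case $m=0$ is trivial, and $m=1$ is Lemma \ref{basic}(a).

Let $m\ge2$, so that $T$ is not disintegrated. Any $m$ coordinates of $(\bar a,b)$ are independent. In any realization of $\tp(\bar a,b)$, any two coordinates are related by $\to_A$ as soon as $A$ contains the others. To see this, regard the others as parameters, restrict to parameters for which $\phi$ has rank at most $1$, and apply Lemma \ref{basic}(a).

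We first translate $\bar a$. Choose $g_i\in G$ interalgebraic with $a_i$ so that $b$ is interalgebraic with $\sum_i g_i$, and let $p=\tp(\bar a,b,\bar g)$. For each $i$ take $(\bar a^i,b^i,\bar g^i)\models p$ with $a^i_i=a_i$ and $g^i_i=g_i$. Take an independent conjugate $(\bar u^i,b^i,\bar h^i)$ of it over $\acl(b^i)$. Put
\[
u_i=u^i_i,\qquad h_i=h^i_i,\qquad A_i=\acl(a^i_j,u^i_j: j\ne i).
\]
Counting dimensions shows that $A_i$ is independent from $a_i$, so we can make these choices with $\bar a,A_1,\dots,A_m$ independent. Over $A_i$, both $a_i$ and $u_i$ are related to $b^i$ in both directions. Also $u_i\notin\acl(a_i)$, and $h_i-g_i\in G(A_i)$ because $\bar g^i$ and $\bar h^i$ have the same sum.

Let $A=\acl(A_1\cdots A_m)$. The $u_i$ are independent, so $(\bar u,b',\bar h)\models p$ for some $b'$, and $b'$ is interalgebraic with $b$ over $A$. With $B=\acl(Aa_2\cdots a_m)$ we have $b'\to_Bu_1\to_Ba_1\to_Bb$. Since $B$ is independent from $b'b$ over $A$, we get $b'\to_Ab$.

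Choose families with $\tau_i(a_i,u_i,\bar t_i)$ and $\tau_0(b',b,\bar t_0)$, where $\bar t_i$ is from $A_i$ and $\bar t_0$ is from $A$. Let $q$ be the type of $\bar t=\bar t_0\cdots\bar t_m$. For $i\ge1$, replace $\tau_i$ by $\tau_i\wedge\neg\dq\tau_i$. This is still a family. It still holds of $(a_i,u_i,\bar t_i)$, because $\dq\tau_i$ has finite fibres.

Now let $\bar x$ be arbitrary and let $\bar t\models q$ be independent from $\bar x$. Each solution of $\tau_i(x_i,w_i,\bar t_i)$ lies in $\acl(x_i\bar t_i)\setminus\acl(x_i)$. Since $\bar x,\bar t_1,\dots,\bar t_m$ are independent, every such tuple $\bar w$ is independent. So $\phi(\bar w,z)$ has the generic number of solutions, say $k$. Define
\[
\chi(\bar x,y,\bar t)=\exists\bar w\,\exists z\Bigl(\bigwedge_{i\ge1}\tau_i(x_i,w_i,\bar t_i)\wedge\phi(\bar w,z)\wedge\tau_0(z,y,\bar t_0)\Bigr).
\]
Then $\dq\chi$ holds of $(\bar a,b)$. Its fibres are finite, since $\dq\chi(\bar x,y)$ puts $y$ in $\acl(\bar x\bar t)$ for some $\bar t$ independent from $\bar xy$.

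Fix $\bar x$ from $N$. For almost all $\bar c$, both $N$ and $N'$ satisfy that $\phi(\bar w,z)$ has exactly $k$ solutions for each $\bar w$ given by the $\tau_i$. For such $\bar c$ the two models have the same $\bar w$, hence by persistence the same $z$, hence the same $y$. By Lemma \ref{basic}(b), $\dq\chi$ is tight.
\end{proof}

\begin{thm}\label{mc}
If $T$ is strongly minimal and locally modular, then the elementary diagram of any model $M_0$ of $T$ is model complete. Hence in a recursive model of $T$ every definable set is recursive.
\end{thm}

\begin{proof}
We claim that an absolute $\phi(\bar x,y)$ with finite fibres is tight. By Lemma \ref{tight}, some tight $\psi$ holds of a generic realization of $\phi$. Then $\phi\wedge\psi$ is tight, and $\phi\wedge\neg\psi$ is tight by induction on Morley rank and degree.

For any absolute $\phi$, the formula $\exists y\,\phi$ is equivalent to $\exists^\infty y\,\phi\vee\exists y(\phi\wedge\neg\exists^\infty y\,\phi)$, and so is absolute. Thus all formulae are absolute. The last assertion follows because each definable set is both existential and universal with parameters.
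\end{proof}

\section{Cubes in a finite cover}\label{cubes}

From now through Section \ref{pres}, $T$ is not disintegrated and $M_0$ is its prime model.

\subsection{Frames and cubes}
Alter the correspondence of Fact \ref{group} at finitely many points so that its fibres over $G$ have constant size. Then add to every fibre the finitely many elements left uncovered. We obtain a number $e$ and a definable family $(X_g)_{g\in G}$ of $e$-element sets with union $\U$, where $X_g$ is interalgebraic with $g$.

A \emph{frame} over $g$ is $g$ together with an ordering of $X_g$. A \emph{framing} of $z\in G^n$ is a tuple of frames over its coordinates. The letter $\Delta$ denotes a finite set of formulae whose variables range over frames, closed under reordering the frame in any one variable.

The \emph{$\Delta$-pattern} of a framing lists the truth values of these formulae on its subtuples, with repetitions allowed. We write $\equiv_\Delta$ for equality of patterns. Let $\Pat_\Delta(z)$ be the finite set of patterns of framings of $z$; any one member determines it. Write $z\approx_\Delta z'$ if $\Pat_\Delta(z)=\Pat_\Delta(z')$.

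\begin{deff}
The \emph{$r$-cube} with \emph{corner} $z\in G^n$ and \emph{directions} $y_1,\dots,y_r\in G^n$ has vertices $z_S=z+y_S$ for $S\subseteq[r]$, where $y_S=\sum_{i\in S}y_i$. It is \emph{$K$-generic} if the $y_i$ are independent generics of the connected group $K$ over $z$. It is \emph{generic} if this holds with $K$ the stabilizer of $\tp(z)$. A \emph{framed cube} $\xi$ has a framing $\xi_S$ of each $z_S$. For $J\subseteq[n]$, its \emph{$J$-column} is $(\xi_{S,J})_S$.
\end{deff}

Partition the indices of $z$ into \emph{lines}. Two non-algebraic coordinates are in the same line if they are interalgebraic, and each algebraic coordinate is a line by itself.

\subsection{The corner is determined}

\begin{lem}\label{corner}
Let $\xi,\xi'$ be framings of generic $m$-cubes in $G^m$ whose corners in $G^m$ have the same type. Suppose that $\xi_S\equiv\xi'_S$ for all $S\neq\emptyset$, and that the two $J$-columns have the same type for every line $J$. Then $\xi_\emptyset\equiv\xi'_\emptyset$.
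\end{lem}

\begin{proof}
After applying an automorphism, both frame the same cube $(z_S)$. Consider arrays $\eta=(\eta_{S,j})$, where $\eta_{S,j}$ permutes $X_{z_{S,j}}$. Row $S$ is \emph{realized} if it is induced by an automorphism fixing $z_S$. Column $J$ is \emph{realized} if it is induced by an automorphism fixing every $z_{S,J}$. Let $\mathcal A$ be the group of arrays in which all columns given by lines, and all rows $S\ne\emptyset$, are realized. The array carrying $\xi$ to $\xi'$ is in $\mathcal A$. So it suffices to show that row $\emptyset$ of each $\eta\in\mathcal A$ is realized. Algebraic coordinates can be ignored, since $\eta$ is trivial there.

\emph{Step 1: we may assume that $\eta$ is trivial off the corner.} Fix $i$, and take an automorphism $\sigma$ which fixes $\acl(y_1,\dots,y_m)$ pointwise and sends $z$ to $z+y_i$. For $S\not\ni i$ put
\[
\eta'_{S\cup\{i\}}=\eta_{S\cup\{i\}},\qquad \eta'_S=\sigma^{-1}\eta_{S\cup\{i\}}\sigma .
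\]
Every row of $\eta'$ is realized, including row $\emptyset$. Let $\kappa$ realize column $J$ of $\eta$, and let $Q=\acl(y_{l,J}:l\ne i)$. The sets $\acl(Q,z_J+y_{i,J})$ and $\acl(Q,z_J)$ are independent over $Q$. The maps $\kappa$ on the first and $\sigma^{-1}\kappa\sigma$ on the second preserve these sets and agree on $Q$. By stationarity their union is elementary, so column $J$ of $\eta'$ is realized.

Replace $\eta$ by $\eta(\eta')^{-1}\in\mathcal A$. This does not affect whether row $\emptyset$ is realized. It makes $\eta$ trivial at all $S\ni i$. If $\eta$ was already trivial at all $S\ni l$, it remains so. Do this for $i=1,\dots,m$.

\emph{Step 2: one line at a time.} Fix a line $J$, and let $J_1,\dots,J_k$ be the other non-algebraic lines, so $k<m$. It suffices to find an automorphism which fixes $z_J$, induces $\eta_{\emptyset,J}$, and is the identity on each $\acl(z_{J_l})$.

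Let $K_i$ be the stabilizer of $\tp(z/\acl(z_{J_i}))$. As $z_J\notin\acl(z_{J_i})$, the projection of $K_i$ to $J$ is the whole stabilizer of $\tp(z_J)$. Choose generics $y'_i\in K_i$, independent over $z$, and form the $k$-cube $z'_S=z+y'_S$. Its $J$-column is a generic cube, conjugate over $\acl(z_J)$ to a face of the original $J$-column. So some automorphism $\kappa_k$ fixes every $z'_{S,J}$, induces $\eta_{\emptyset,J}$ at the corner, and is trivial on the fibres over $z'_{S,J}$ for $S\neq\emptyset$.

Let $Y\subseteq G/G_0$ be the span of the images of all coordinates of $z$ and of the $y'_i$. Keep $\kappa_k$ on the algebraic closure of the $J$-column, and extend it by the identity on a complementary basis. In this way we may assume that $\kappa_k$ acts trivially on $Y$.

Take an automorphism $\sigma_i$ which fixes $\acl(z_{J_i},y'_1,\dots,y'_k)$ pointwise and sends $z$ to $z+y'_i$. It preserves $Y$. Put $\kappa_{i-1}=\kappa_i\sigma_i^{-1}\kappa_i^{-1}\sigma_i$. We claim that $\kappa_i$ is trivial on $Y$, and that for $S\subseteq[i]$:
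\begin{itemize}
\item $\kappa_i$ acts as $\kappa_k$ does on $z'_{S,J}$ and on the fibres over it;
\item $\kappa_i$ is the identity on $\acl(z'_{S,J_l})$ for every $l>i$.
\end{itemize}
This holds for $i=k$. Assume it for $i$, and let $S\subseteq[i-1]$. Since $\sigma_i$ carries vertex $S$ to vertex $S\cup\{i\}$, the map $\sigma_i^{-1}\kappa_i^{-1}\sigma_i$ is trivial on the sets just listed at $S$. So $\kappa_{i-1}$ agrees with $\kappa_i$ there. On $\acl(z'_{S,J_i})$ the map $\sigma_i$ is the identity, and $\kappa_i$ maps this set onto itself because it is trivial on $Y$. So $\kappa_{i-1}$ is the identity there. This proves the claim, and $\kappa_0$ is the automorphism we wanted.
\end{proof}

We need this lemma for degenerate cubes too. A \emph{block sequence} is a sequence $B_1,\dots,B_p$ of nonempty finite sets with $\max B_i<\min B_{i+1}$. We use the finite form of the Milliken--Taylor theorem \cite{Mi,Ta}, whose case $p=1$ is the finite unions theorem.

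\begin{fact}\label{ramsey}
For all $p,q,c$ there is $r$ with the following property. For any $c$-colouring of the block sequences of length $p$ in $[r]$, there is a block sequence of length $q$ such that all block sequences of length $p$ made from unions of its terms have the same colour. The least such $r$ is a recursive function of $p,q,c$, since it can be found by search.
\end{fact}

A block sequence $B_1,\dots,B_{m+1}$ selects two $m$-cubes from a framed $r$-cube $\xi$. With $B_S=\bigcup_{i\in S}B_i$, they are the \emph{lower face} $(\xi_{B_S})_{S\subseteq[m]}$ and the \emph{upper face} $(\xi_{B_S\cup B_{m+1}})_{S\subseteq[m]}$. Call $\xi$ \emph{coherent} if these always have the same type, and \emph{$\Delta$-coherent} if they always have the same $\Delta$-pattern.

\begin{lem}\label{coherent}
If each $z+y_i$ has the same type as $z$ over $y_1,\dots,y_r$, then every framing of $z$ extends to a coherent framing of the cube.
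\end{lem}

\begin{proof}
Take automorphisms $\sigma_i$ fixing the directions, with $\sigma_iz=z+y_i$. For $S=\{i_1<\dots<i_k\}$ let $\sigma_S=\sigma_{i_k}\cdots\sigma_{i_1}$ and $\xi_S=\sigma_S\xi_\emptyset$. Then $\sigma_{B_{m+1}}$ carries the lower face to the upper face.
\end{proof}

\begin{lem}\label{degenerate}
Lemma \ref{corner} holds for non-generic cubes, provided that all vertices of both cubes realize the same type $p$ in $G^m$.
\end{lem}

\begin{proof}
Let $K$ be the stabilizer of $p$; it contains the directions of both cubes. For large $r$, take generics $w_{k,i}\in K$ ($k\in[r]$, $0\le i\le m$), independent over both framed cubes. For $U\subseteq[r]$ put
\[
z_{S,U}=z_S+\sum_{k\in U}\Bigl(w_{k,0}+\sum_{i\in S}w_{k,i}\Bigr),
\]
and define $z'_{S,U}$ in the same way from the second cube. For fixed $S$ these are generic $r$-cubes. For fixed $U\ne\emptyset$ they are generic $m$-cubes.

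For each $S$ and each line $J$, extend $\xi_{S,J}$ to a coherent framing $(\xi_{S,U,J})_U$. For each $J$, take an automorphism fixing all $w_{k,i}$ and sending the $J$-column of $\xi$ to that of $\xi'$. Let $\xi'_{S,U,J}$ be the image of $\xi_{S,U,J}$.

Colour $U$ by the types of all $\xi_{S,U}$ and $\xi'_{S,U}$. The number of colours does not depend on $r$. Take a block sequence of length $m+1$ whose nonempty unions have one colour, and let $B$ be its last block. For each $S$, Lemma \ref{corner} applies to the lower and upper faces of $(\xi_{S,U})_U$. It gives $\xi_S\equiv\xi_{S,B}$, and likewise $\xi'_S\equiv\xi'_{S,B}$. It now applies to $(\xi_{S,B})_S$ and $(\xi'_{S,B})_S$, so
$\xi_\emptyset\equiv\xi_{\emptyset,B}\equiv\xi'_{\emptyset,B}\equiv\xi'_\emptyset$.
\end{proof}

\subsection{Finitely many formulae}\label{finite}
Fix $\Delta$, and let $m\ge2$ bound the number of variables in its formulae. Let $\C$ be a finite set of $M_0$-definable cosets of connected subgroups of $G,\dots,G^m$, including the diagonal $H_1$. The \emph{$\C$-type} of a tuple records which subtuples, with repetitions allowed, lie in which members of $\C$.

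A \emph{link} is a member of $\C$ which is a coset of some $H_\alpha$ with $\alpha\ne0$. Join indices $j,l$ of a tuple $z$ when $(z_j,z_l)$ lies in a link. The components of this graph are the \emph{clusters} of $z$.

\begin{lem}\label{local}
There are such a set $\C$ and a finite $\Delta^+\supseteq\Delta$ with the following property. Let $\xi,\xi'$ frame two $m$-cubes in $G^m$, all of whose vertices have the same $\C$-type. Suppose that $\xi_S\equiv_{\Delta^+}\xi'_S$ for $S\ne\emptyset$, and that the two $J$-columns have the same $\Delta^+$-pattern for every cluster $J$. Then $\xi_\emptyset\equiv_\Delta\xi'_\emptyset$.
\end{lem}

\begin{proof}
Otherwise take counterexamples for increasing sequences of sets $\C$ and $\Delta^+$ which exhaust all cosets and all formulae, and form their ultraproduct. Its vertices lie in the same cosets, so they have the same type by Fact \ref{group}(a). Two indices in the same line are joined by a coset of some $H_\alpha$, so each line is contained in a cluster in almost every factor. Hence the columns over lines have the same types. This contradicts Lemma \ref{degenerate}.
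\end{proof}

Fix these $\C$ and $\Delta^+$. The next proposition applies to tuples of any length.

\begin{prop}\label{recur}
There is a recursive function $r(n)$ with the following property. Suppose that all vertices of an $r(n)$-cube in $G^n$ have the same $\C$-type, and that the column over each cluster has a $\Delta^+$-coherent framing. Then $z_B\approx_\Delta z_\emptyset$ for some $B\ne\emptyset$.
\end{prop}

\begin{proof}
Assemble the given framings into a framing $\xi$ of the cube, and colour $S$ by the $\Delta^+$-pattern of $\xi_S$. Let $r(n)$ be large enough to give a block sequence of length $m+1$ whose nonempty unions have one colour. Apply Lemma \ref{local} to the lower and upper faces, restricted to each $m$-tuple of indices in turn. This is allowed because each cluster of a subtuple is contained in a cluster of the whole. We get $\xi_\emptyset\equiv_\Delta\xi_{B_{m+1}}$.
\end{proof}

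Call $u\in G^J$ \emph{linked} if it has only one cluster. Let $L_u$ be the group of $y\in G^J$ such that $(y_j,y_l)\in H_\alpha$ whenever $(u_j,u_l)$ lies in a link which is a coset of $H_\alpha$. Call $u$ \emph{mobile} if $L_u$ is infinite. This happens exactly when the corresponding equations $v_l=\alpha v_j$ have a nonzero solution $\bar v\in D^J$. The connected component $K_u$ of $L_u$ is then the rank one group $K_{\bar v}$.

Let $b$ bound the fibres of all links in both directions. A coordinate projection of $L_u$ has kernel of size at most $b^{|J|}$, and it maps $K_u$ onto $G$ if $u$ is mobile. So in that case
\begin{equation}\label{index}
[L_u:K_u]\le b^{|J|}.
\end{equation}

\begin{deff}
A mobile linked tuple $u$ is \emph{irregular} if, for some $r$, the $K_u$-generic $r$-cube with corner $u$ has no $\Delta^+$-coherent framing.
\end{deff}

A non-algebraic linked tuple is generic in a coset of $K_u$. So by Lemma \ref{coherent}, \textbf{irregular tuples lie in $G_0$}.

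\begin{cory}\label{spec}
Let $u\in G^n$, and let $y$ be generic over $u$ in a connected group $K\le G^n$. Suppose that $u$ and $u+y$ have the same $\C$-type, and that $u_J$ is not irregular for any cluster $J$ with $y_J\ne0$. Then $u\approx_\Delta u+y$.
\end{cory}

\begin{proof}
Form a $K$-generic $r(n)$-cube with corner $u$. Its other vertices are conjugates of $u+y$. For a cluster $J$ we have $y_J\in L_{u_J}$, so the projection of $K$ to $J$ is $0$ or $K_{u_J}$. In the first case a constant framing of the column is coherent. In the second a $\Delta^+$-coherent framing exists by hypothesis. Apply Proposition \ref{recur}.
\end{proof}

\section{Generating the division ring and the prime model}\label{gen}

\textbf{Setup.} The signature is now finite and $T$ is not $\aleph_0$-categorical. After naming a basis of the prime model, $M_0$ is the algebraic closure of $\emptyset$ in this finite signature. Let $\Delta_0$ express the atomic relations, including equality, among the entries of frames. Take $\C$ and $\Delta^+$ from Lemma \ref{local} for $\Delta_0$.

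\begin{prop}\label{generate}
Let $D_0\subseteq D$ be a division subring such that $K_C^\perp$ is spanned by forms over $D_0$ for each $C\in\C$. Let $\Gamma\le G_0$ be a subgroup which is closed under $H_\alpha$ for all $\alpha\in D_0$. Suppose that $\Gamma$ contains the coordinates of some point of each $C\in\C$, and of every irregular tuple. Then $D_0=D$ and $\Gamma=G_0$.
\end{prop}

\begin{proof}
Let $N=M_\omega$ and $W=G(N)/\Gamma$. The $H_\alpha$ make $W$ an infinite-dimensional $D_0$-vector space. By Fact \ref{group}(c), a form over $D_0$ in $K^\perp$ vanishes on the image in $W^n$ of every point of $K(N)$.

Choose a basis of $W$, and representatives for it in $G(N)$. This choice extends to a map $\lambda:W\to G(N)$ with $\lambda(\bar w)\in K_{\bar w}$ for all $\bar w$. Indeed, if $\bar w$ includes the basis vectors needed to express it, the possible values of $\lambda(\bar w)$ form a nonempty finite set, so K\"onig's lemma applies. The map $\lambda$ is an additive section of the quotient map, so $G(N)=\Gamma\oplus\lambda(W)$. Let $s$ be a generic copy of $W$ over $N$.

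We claim that $\bar c+\lambda(\bar w)\approx_{\Delta_0}\bar c+s(\bar w)$ for all $\bar c$ from $\Gamma$. Put $u=\bar c+\lambda(\bar w)$ and $y=s(\bar w)$, so that $u+y\equiv\bar c+s(\bar w)$. Suppose that a subtuple $u_I$ lies in $C\in\C$. Subtracting a point of $C$ with coordinates in $\Gamma$, we see that the $D_0$-forms in $K_C^\perp$ vanish on $\bar w_I$. Thus $K_{\bar w_I}\subseteq K_C$. By \eqref{split}, $u$ and $u+y$ have the same $\C$-type. If $y_J\neq0$, then $u_J$ has a coordinate outside $\Gamma$ and so is not irregular. Corollary \ref{spec} proves the claim.

By K\"onig's lemma again, there is an isomorphism from $N$ onto the substructure
\[
N^\sharp=\bigcup\{X_{c+s(w)}:c\in\Gamma,\ w\in W\}
\]
of $\U$ which carries each $X_{c+\lambda(w)}$ onto $X_{c+s(w)}$. For any $D_0$-linear automorphism $\beta$ of $W$, the map $c+s(w)\mapsto c+s(\beta w)$ is elementary. It therefore induces an automorphism of $N^\sharp$, and hence one of $N$ in the finite signature.

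Let $g,g'\in G(N)$ have images $w,w'\in W$ with $w'\notin D_0w$. Some maps $\beta$ fix $w$ and send $w'$ to infinitely many independent vectors. So $X_{g'}$ has infinitely many images under automorphisms of $N$ which preserve the set $X_g$. Since $M_0$ is algebraic over $\emptyset$, it follows that $g'\notin\acl(g)$.

Thus $g'\in\acl(g)$ implies $w'\in D_0w$. Taking $g=0$ gives $\Gamma=G_0$. Taking $g\notin G_0$ and $g'\in H_\alpha(g)$ gives $\alpha\in D_0$.
\end{proof}

\begin{cory}\label{fg}
$D$ is finitely generated as a division ring, and is infinite.
\end{cory}

\begin{proof}
For finite generation, apply the proposition with $\Gamma=G_0$. Now suppose that $D$ is finite. We produce a finite $\Gamma$ satisfying the hypotheses, which is absurd since $G_0$ is infinite.

First, each finite subset of $G_0$ lies in a finite subgroup closed under all $H_\alpha$. Let $P\le G^D$ be the group $K_{\bar v}$, where $\bar v$ lists all of $D$. Each $g\in G_0$ is the coordinate $x_1$ of some $x\in P(M_0)$. The set $\{x_\alpha:\alpha\in D\}$ is a group, and $H_\beta(x_\alpha)=x_{\beta\alpha}+H_\beta(0)$. So it suffices to sum these groups as $g$ ranges over the given set and over all the $H_\beta(0)$.

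It remains to show that irregular tuples have only finitely many coordinates in total. Take a finite closed subgroup $\Gamma_0$ containing the coordinates of a point of each link. All coordinates of a linked tuple $u$ lie in $\bigcup_\alpha H_\alpha(u_1)+\Gamma_0$, a set of bounded size. Since the diagonal is a link, deleting repeated coordinates preserves irregularity. So we need only consider finitely many index sets $J$.

For fixed $J$ and $r$, the mobile linked $u\in G^J$ whose $K_u$-generic $r$-cube has no $\Delta^+$-coherent framing form a definable set of algebraic tuples. That set is finite. We finish by showing that one value $r_0$ detects all irregularity. Take $r_0$ from Fact \ref{ramsey} with $p=1$, $q=m+1$ and $c=(e!)^{|J|}$.

Suppose that $u$ has a $\Delta^+$-coherent framing in dimension $r_0$, and let $r\ge r_0$. Take a very large $K_u$-generic cube with corner $u$, and any framing $\xi$ of its other vertices. Colour each block sequence of length $m+1$ by the set of framings of $u$ which give its lower and upper faces the same $\Delta^+$-pattern. By Fact \ref{ramsey}, this colour is constant on a subcube of dimension $r$, which is again $K_u$-generic with corner $u$.

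The constant colour is nonempty. To see this, take a $\Delta^+$-coherent framing $\zeta$ of an $r_0$-dimensional face of the subcube through $u$. At each other vertex of that face, $\xi$ is one of $(e!)^{|J|}$ reorderings of $\zeta$. On the nonempty unions of some block sequence of length $m+1$ the reordering is the same. Applying it to $\zeta_\emptyset$ gives a member of the colour. Any member of the colour extends $\xi$ to a $\Delta^+$-coherent framing of the $r$-cube. So $u$ is not irregular.
\end{proof}

\section{Recursive presentations}\label{pres}

\textbf{Setup.} Keep the assumptions of Section \ref{gen}. Let $M$ be a recursive non-prime model, and fix $a\in G(M)\setminus G_0$. By Theorem \ref{mc}, $G(M)$ is a recursive group, the sets $X_g$ can be computed, and any fixed definable relation on $G(M)$ or on its frames is recursive.

\subsection{The division ring}
Here we follow \cite[Section 4]{AM}. Consider words built from $0$, $1$ and finitely many generators of $D$ by sum, negation, product, and inversion of words with nonzero value. Performing the same operations on the corresponding groups $H_\alpha$ assigns to each word $w$ a group $H_w\le G^2$, uniformly r.e.\ in $M$. If $w$ has value $\alpha$, then $H_\alpha$ has finite index in $H_w$.

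So $\alpha=0$ if and only if $0\in H_w(a)$, and $\alpha\ne0$ if and only if $a$ is in the image of $H_w$. Both conditions are r.e. By induction on length we can therefore recognize the legitimate words and those of value zero, and $D$ is a recursive division ring. Let $H^*_\alpha$ be $H_w$ for the first word $w$ of value $\alpha$.

\subsection{Computing the cover}
Let $V$ be the $D$-vector space with basis $t_1,t_2,\dots$, and let $s$ be a generic copy of $V$ over $M$. We compute the cover above $G(M)\oplus s(V)$ by sampling inside $M$. We have no algorithm for membership in the connected groups $K_{\bar v}$, so a single sample would not do. Instead we sample a whole cube.

\begin{prop}\label{compute}
For each $\Delta$, the set $\Pat_\Delta(\bar c+s(\bar v))$ can be computed from $\bar c\in G(M)^n$ and $\bar v\in V^n$.
\end{prop}

\begin{proof}
In this proof $\C$, $r(n)$ and $b$ are those attached to $\Delta$ in Section \ref{finite}. Let $z=\bar c+s(\bar v)$. By \eqref{split} we can compute its $\C$-type. Put $R=n+r(n)b^n$. Search for $y_1,\dots,y_R\in G(M)^n$ and $\beta_{ij}\in D$ such that:
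\begin{enumerate}
\item[(i)] $y_{i,j}\in H^*_{\beta_{ij}}(a)$; if $v_j=0$ then $y_{i,j}=0$; and if $v_j\ne0$ then the sums $\sum_{i\in S}\beta_{ij}$, for $S\subseteq[R]$, are distinct;
\item[(ii)] every $\bar c+y_S$ with $S\ne\emptyset$ has the $\C$-type of $z$;
\item[(iii)] $\Pat_\Delta(\bar c+y_S)$ is the same for all $S\ne\emptyset$.
\end{enumerate}
These conditions are r.e. Output the common value in (iii).

\emph{The output is correct.} By (ii) and \eqref{split}, every $z+y_S$ has the $\C$-type of $z$. Call $S\neq\emptyset$ \emph{safe} if $c_j+y_{S,j}\notin G_0$ whenever $v_j\ne0$. For safe $S$, Corollary \ref{spec} applies with $u=\bar c+y_S$ and $y=s(\bar v)$, and gives
\begin{equation}\label{safe}
\bar c+y_S\approx_\Delta z+y_S .
\end{equation}
By (i), each $j$ makes at most one $S$ unsafe. After discarding $n$ directions we may assume that every nonempty $S$ is safe.

Let $J$ be a cluster of $z$. If $\bar v_J=0$, then every $y_{i,J}$ is $0$. Otherwise $s(\bar v_J)\in L_{z_J}$ by \eqref{split}, so $z_J$ is mobile and is generic over $M$ in a coset of $K_{z_J}$. Moreover every $y_{i,J}$ lies in $L_{z_J}$. By \eqref{index}, the product of the groups $L_{z_J}/K_{z_J}$ over these clusters has order at most $b^n$.

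So each run of $b^n$ consecutive directions has a nonempty subinterval whose sum projects into $K_{z_J}$ for every such $J$. Use $r(n)$ of these sums, from disjoint runs, as directions of a cube with corner $z$. By Lemma \ref{coherent}, the column over each cluster has a coherent framing. Proposition \ref{recur} gives $z\approx_\Delta z+y_S$ for some safe $S$, and \eqref{safe} shows that the output is $\Pat_\Delta(z)$.

\emph{The search halts.} Let $U$ be the span of $\bar v$, and choose linear maps $\mu_1,\dots,\mu_R:U\to D$. Put $\mu_S=\sum_{i\in S}\mu_i$ and $\beta_{ij}=\mu_i(v_j)$. Choose $y_i\in G(M)^n$ with $(a,y_i)\in K_{(1,\mu_i\bar v)}$. Then $y_i\in K_{\bar v}$. Condition (i) holds, and every nonempty $S$ is safe, provided that whenever $v_j\ne0$,
\[
\mu_S(v_j)\ne\mu_{S'}(v_j)\quad(S\ne S'),\qquad \nu(c_j)+\mu_S(v_j)\nu(a)\ne0\quad(S\ne\emptyset).
\]

For (ii), consider $C\in\C$ and a tuple of indices $I$. If $K_{\bar v_I}\subseteq K_C$, then $\bar c_I+y_{S,I}$ lies in $C$ exactly when $z_I$ does. Otherwise $z_I\notin C$, and some $\ell\in K_C^\perp$ has $\ell(\bar v_I)\ne0$. Since $\ell$ vanishes on $\nu(C)$, it is then enough that
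\[
\ell(\nu(\bar c_I))+\mu_S(\ell(\bar v_I))\,\nu(a)\ne0\quad(S\ne\emptyset).
\]
Each of these finitely many demands excludes at most a proper affine subspace of the right $D$-space $\operatorname{Hom}(U,D)^R$. As $D$ is infinite, they can all be met. Finally, $z+y_S\equiv z$ because $y_S\in K_{\bar v}(M)$, so (iii) follows from \eqref{safe}.
\end{proof}

\subsection{Assembling the models}

\begin{lem}\label{re}
$G_0$ is an r.e.\ subset of $G(M)$.
\end{lem}

\begin{proof}
Return to the $\C$ and $\Delta^+$ of Section \ref{gen}. Given a tuple $u$ from $G(M)$, we can decide whether it is linked and mobile. If so, we can find $\bar v\in D^J$ with $K_u=K_{\bar v}$. The directions $s(\bar vt_1),\dots,s(\bar vt_r)$ give a $K_u$-generic cube with corner $u$. Proposition \ref{compute}, applied to $\Delta^+$ and to the tuple of all vertices, decides whether this cube has a $\Delta^+$-coherent framing. Hence the irregular tuples are r.e.

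Take their coordinates, together with the coordinates of one $M_0$-point of each $C\in\C$. Close this set under the group operations and all the $H^*_\alpha$. The result is an r.e.\ subgroup of $G_0$, and by Proposition \ref{generate} it is all of $G_0$.
\end{proof}

\begin{thm}\label{main}
If $T$ is a locally modular strongly minimal theory in a finite signature, then $\SRM(T)$ is $\emptyset$, $\{0\}$ or $\omega+1$.
\end{thm}

\begin{proof}
For disintegrated $T$ this is the theorem of \cite[Section 2]{AM}. Otherwise suppose that some non-prime model is recursive, and use the setup above. Let $i\le\omega$, and let $V_i$ be the span of the first $i$ basis vectors of $V$. The model $\acl(s(V_i))$ is a copy of $M_i$, and its group is $G_0\oplus s(V_i)$. By Lemma \ref{re} we can list this group effectively as $g_1,g_2,\dots$.

Using Proposition \ref{compute}, choose patterns $P_n\in\Pat_{\Delta_0}(g_1,\dots,g_n)$, each extending the one before. This is possible because every framing extends. By K\"onig's lemma, a single framing of the whole list has all these patterns. They therefore describe a recursive structure on $\omega\times[e]$, with a recursive congruence interpreting equality, whose quotient is isomorphic to $\bigcup_nX_{g_n}\cong M_i$.
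\end{proof}

\section{Covers of fields, and spectrum $\{0\}$}\label{fieldsec}

\subsection{Rank one covers}

\begin{deff}
A strongly minimal theory is a \emph{rank one cover of a field} if, after naming finitely many elements of the prime model, the following holds. There is a definable finite-to-one map $\pi$ onto an interpreted pure algebraically closed field, and the signature consists of the pullbacks under $\pi$ of the graphs of $+$ and $\times$, together with finitely many relations of Morley rank at most $1$.
\end{deff}

Here \emph{pure} means that every subset of a power of the field which is definable with parameters is constructible. Since the extra relations have rank one, no cubes are needed.

\begin{thm}\label{fields}
If $T$ is a rank one cover of a field, then $\SRM(T)$ is $\emptyset$, $\{0\}$ or $\omega+1$.
\end{thm}

\begin{proof}
Name a basis of $M_0$. Let $M$ be a recursive non-prime model, and let $E=\pi(M)$ and $E_0=\pi(M_0)$. Then $E$ is a recursive field. The fibres of $\pi$ can be computed, since all but finitely many have the same size. Fix $a\in E\setminus E_0$. By purity, the type of a tuple from $E$ over $M_0$ is given by its algebraic locus over $E_0$.

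The images under $\pi$ of the relations of rank at most $1$ lie in finitely many irreducible curves and points. These are defined over an algebraically closed $F\subseteq E_0$ of finite transcendence degree. Name all elements lying over the constant coordinates of these curves and over the coordinates of these points. We then have:
\begin{itemize}
\item[($\dagger$)] in a tuple satisfying one of these relations, the images of all unnamed entries have the same algebraic closure over $F$.
\end{itemize}
For a tuple $z$ from $E$, consider the fibres over its coordinates together with the named elements. Equip this finite set with the relations of rank at most $1$ and a predicate for each fibre, and let $P(z)$ be its isomorphism type. We can compute $P(z)$.

Enumerate the irreducible affine curves $Z$ over $F$ with no constant coordinate. For each, find $z'\in Z$ with first coordinate $a$, and \emph{flag} the coordinates of every $z\in Z(E)$ with $P(z)\ne P(z')$. Flagged elements lie in $E_0$, because all generic points of $Z$ over $E_0$ have the same type. Let $k\subseteq E_0$ be the algebraic closure of $F$ and the flagged elements. It is r.e.

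Let $\beta$ be an automorphism of $E$ over $k$. Split a finite tuple from $E$ into parts according to algebraic closure over $F$. A part inside $k$ is fixed by $\beta$. Any other part $z$ is unflagged and lies on the same curve $Z$ as the unflagged tuple $\beta z$, so $P(z)=P(\beta z)$. By ($\dagger$) the isomorphisms on the parts can be glued. By K\"onig's lemma $\beta$ lifts to an automorphism of $M$. An element of $E_0\setminus k$ could be sent to $a$ by such a $\beta$, which is impossible. So $E_0=k$ is r.e.

The field of $M_i$ is the algebraic closure of $E_0(t_j:j<i)$. It has a recursive presentation in which loci over $E_0$ can be computed. Given a tuple $z$ from it, split $z$ according to algebraic closure over $E_0$. For each non-algebraic part, find a generic point of its locus in $E$, by making one coordinate equal to $a$. This computes $P$ on every part, and hence $P(z)$ by ($\dagger$). Now build the fibres one at a time, as in the proof of Theorem \ref{main}.
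\end{proof}

\subsection{All three spectra occur}
We twist a group action by a central extension, as in \cite{HZ}, and hide a set in its infinitely many relations, as in \cite{HLZ}.

\begin{thm}\label{examples}
Each of $\emptyset$, $\{0\}$ and $\omega+1$ is the spectrum of a non-disintegrated locally modular strongly minimal theory in a finite signature, and also of a rank one cover of a field.
\end{thm}

\begin{proof}
Let the base $E_0$ be either $\mathbb F_2(t)$ with $+$, $1$ and multiplication by $t$, or the algebraic closure of $\mathbb F_2(t)$ with $+$, $\times$ and $t$. In both cases $E_0$ is strongly minimal, equals $\acl(\emptyset)$, and has a theory with spectrum $\omega+1$.

Extend $\{t^j:j\in\mathbb Z\}$ to a recursive $\mathbb F_2$-basis of $E_0$, and let $\lambda_n(x)$ be the coefficient of $t^n$ in $x$. Let $n_0,n_1,\dots$ list an infinite set $H$ of positive integers without repetition. Let $Y_i$ be the $\mathbb F_2$-span of the first $i$ elements of $E_0$ and of the $t^j$ with $|j|\le n_i$. Define
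\[
f(x)=\sum_{i\,:\,x\notin Y_i}\lambda_{n_i}(x).
\]
This sum is finite, and $f$ is recursive if the listing is. Let $M=E_0\times\mathbb F_2$. Give it the pullbacks of equality and of the basic relations of $E_0$, and the graphs of the permutations
\[
\alpha(x,\epsilon)=(x+1,\epsilon+f(x)),\qquad\beta(x,\epsilon)=(tx,\epsilon).
\]
Both commute with the involution $\iota$ which swaps each fibre. As $f(x+1)=f(x)$, we have $\alpha^2=1$.

For $m\ge1$, the word $\rho_m=(\alpha\beta^m\alpha\beta^{-m})^2$ acts on the fibre over $x$ by adding
\[
f(x)+f(x+t^m)+f(t^{-m}x)+f(t^{-m}x+t^{-m}).
\]
Consider the contribution of the $i$th term of $f$. If $n_i\ge m$, then $Y_i$ is invariant under adding $t^{\pm m}$. So the contribution is $0$ when $n_i>m$, and is $1$ for all $x\notin Y_i$ when $n_i=m$. Each of the finitely many terms with $n_i<m$ contributes $0$ for all but finitely many $x$. Thus, outside a finite set, $\rho_m$ acts as $\iota$ if $m\in H$ and as the identity otherwise.

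Let $N$ be a saturated elementary extension of $M$, with base $E$. The maps $x\mapsto x+1$ and $x\mapsto tx$ generate the lamplighter group, which has the presentation $\langle\alpha,\beta\mid\alpha^2,\rho_1,\rho_2,\dots\rangle$ and acts freely on $E\setminus E_0$. Each relator acts in the same way on all fibres over $E\setminus E_0$. So for any two elements over $E\setminus E_0$, there is a unique bijection between the preimages of their orbits which matches the two elements and commutes with $\alpha$, $\beta$ and $\iota$.

It follows that every automorphism of $E$ over $E_0$ lifts to $N$, with a free choice between two lifts on each orbit outside $E_0$. Hence, over any small algebraically closed subset of $E$ and its preimage, all remaining elements of $N$ are conjugate. So $N$ is strongly minimal and its algebraic closure is pulled back from $E$. The lifting also shows that $E$ acquires no new definable sets. The theory is therefore locally modular and non-disintegrated in the first case, and a rank one cover of a field in the second. Its prime model is $M$.

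If $H$ is r.e.\ but not recursive, then for a recursive listing $M$ is recursive. No other model has a recursive presentation, since for a non-algebraic $u$ we have $m\in H$ exactly when $\rho_mu\ne u$. The spectrum is $\{0\}$.

In any model, $\rho_m$ moves cofinitely many elements if $m\in H$, and finitely many otherwise. So a recursive model makes $H$ a $\Delta^0_2$ set, and for $H\notin\Delta^0_2$ the spectrum is $\emptyset$.
\end{proof}

\end{document}
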